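\documentclass{article}
\usepackage{amssymb, amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\tod}{\stackrel{\mathcal D}{\longrightarrow}}
\allowdisplaybreaks

\title{On the central limit theorem for permuted lacunary series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rearranging a lacunary sequence $(f(n_kx))_{k\ge1}$ can alter its limit distribution. Aistleitner, Berkes and Tichy proved that if the equations $an_k+bn_l=c$, $c\ne0$, have boundedly many solutions, then the normed sums of any rearrangement converge in distribution exactly when their variances converge, and the limit is Gaussian. We give a short, self-contained proof of this theorem. It rests on a single count, in which the unknowns of a linear equation are chosen two at a time, and it needs no blocking of the sum, multiplicative systems, martingales or smoothing. The same count shows that the Diophantine condition cannot be weakened.
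\end{abstract}

\section{Introduction}

Let $(n_k)_{k\ge1}$ be a sequence of positive integers with Hadamard gaps,
\begin{equation}\label{had}
n_{k+1}/n_k\ge q>1\qquad(k\ge1).
\end{equation}
Regarded as random variables on $[0,1]$ with Lebesgue measure, the functions $\cos2\pi n_kx$ satisfy the central limit theorem (Salem and Zygmund \cite{sz}) and the law of the iterated logarithm (Erd\H{o}s and G\'al \cite{eg}). When the cosine is replaced by another periodic function $f$, arithmetic enters. Kac \cite{ka} obtained the CLT for $f(2^kx)$, whereas Erd\H{o}s and Fortet found that it can fail for $f((2^k-1)x)$; see \cite{ka49}. Gaposhkin \cite{gap} and Aistleitner and Berkes \cite{ab} traced the difference to the number of solutions of two-term Diophantine equations. The order of the terms matters as well, as Fukuyama \cite{fu} discovered, and Aistleitner, Berkes and Tichy \cite{abt} determined when all rearrangements have only Gaussian limits.

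The proof in \cite{abt}, based on ideas of R\'ev\'esz, cuts the sum into blocks and discards buffers between them. It then approximates the exponential of the sum by a product, shows that the sum of the squared blocks is concentrated, and applies a smoothing inequality. Permuted sums can also be viewed as sums with a triangular array of weights $0$ and $1$. Arrays of weights were considered in \cite{gap}, and the recent theorem of Fr\"uhwirth and Hauke-Treuer \cite{fh} covers the CLT of \cite{abt} when the variance is nondegenerate. Its proof, like that in \cite{ab}, uses blocks and buffers, approximation by a martingale, and the Heyde--Brown theorem.

Our aim is to show that these steps can all be omitted. For a trigonometric polynomial $f$, the $r$-th moment of the sum is governed by the equation
$$
u_1+\dots+u_r=0
$$
in its frequencies. Once the unknowns are arranged by size, (\ref{had}) leaves only $O(N)$ choices for each successive pair of them, and the Diophantine condition is needed only for the last pair. This is Lemma \ref{count}; the rest of the proof is Taylor's formula and an $L^2$ approximation. The only limit theorem we use is L\'evy's continuity theorem.

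The method of moments is a traditional tool for lacunary series; see the survey \cite{sur}. So is the device of ordering the unknowns and exploiting the gaps, which goes back at least to \cite{eg}; see \cite{rz,akp} for later counts of this kind. The earlier argument closest to ours is \cite[Lemma 1]{weak}. There too the Gaussian moments arise from cancellation in pairs, but the remaining solutions are controlled by a hypothesis on equations with arbitrarily many terms. What we add is the short count that reduces all of these equations, under (\ref{had}), to the two-term one.

Section 2 states the result for cosines, Section 3 treats general $f$, and Section 4 contains the proofs. We deal only with the CLT. The laws of the iterated logarithm announced in \cite{abt} for Hadamard sequences are not proved there and are not treated here; see \cite{lil}.

\section{The trigonometric system}

For the cosine the gap condition alone suffices.

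\begin{thm}[{\cite[Theorem 2.1]{abt}}]\label{trig}
If (\ref{had}) holds, then for every permutation $\sigma$ of $\N$,
$$
N^{-1/2}\sum_{k=1}^N\cos2\pi n_{\sigma(k)}x\tod\mathcal N(0,1/2).
$$
\end{thm}

\section{The system $f(kx)$}

We write $e(x)=e^{2\pi ix}$, $\E$ for the integral over $[0,1]$ and $\|\cdot\|$ for the $L^2$ norm. Let $f$ be a real measurable function with
\begin{equation}\label{fcond}
f(x+1)=f(x),\qquad \E f=0,\qquad \|f\|<\infty.
\end{equation}
The statements in \cite{abt} display only (\ref{fcond}), but the proofs assume in addition that $f$ has bounded variation (see the proof of Lemma 4.1 there). Some such assumption is indispensable: Section \ref{example} shows that the main theorem is false under (\ref{fcond}) alone. We use the weaker assumption
\begin{equation}\label{reg}
\sum_{m=0}^\infty\|f_m\|<\infty,\qquad\text{where}\quad f_m(x)=\sum_{2^m\le|j|<2^{m+1}}\hat f(j)e(jx).
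\end{equation}
It holds whenever $\hat f(j)=O(|j|^{-\rho})$ with $\rho>1/2$, and hence for all functions of bounded variation. It also holds for H\"older functions of any positive order, since Parseval's identity gives $\|f_m\|\le\|f(\cdot+2^{-m-2})-f\|$.

The arithmetic hypotheses are those of \cite{abt}.

\medskip
{\bf Condition $\mathbf D_2$.} For all nonzero integers $a,b$ there is a constant $K(a,b)$ such that, for every integer $c\ne0$, the equation
\begin{equation}\label{dio}
an_k+bn_l=c
\end{equation}
has at most $K(a,b)$ solutions $(k,l)$.

\medskip
{\bf Condition $\mathbf D_2^*$.} Condition $\mathbf D_2$ holds, and for all nonzero $a,b$ the equation (\ref{dio}) with $c=0$ has only finitely many solutions with $k\ne l$.

\medskip
Given a permutation $\sigma$ of $\N$, put
$$
S_Nf(x)=\sum_{k=1}^Nf(n_{\sigma(k)}x),\qquad X_N=N^{-1/2}S_Nf.
$$
The main theorem is the following.

\begin{thm}[{cf.\ \cite[Theorem 3.1]{abt}}]\label{main}
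Suppose that $(n_k)_{k\ge1}$ satisfies (\ref{had}) and $\mathbf D_2$, and that $f$ satisfies (\ref{fcond}) and (\ref{reg}). Then for every permutation $\sigma$ and every $t\in\R$,
\begin{equation}\label{cf}
\E e^{itX_N}-e^{-t^2\|X_N\|^2/2}\longrightarrow0.
\end{equation}
Consequently $X_N$ converges in distribution if and only if the limit
\begin{equation}\label{gamma}
\gamma=\lim_{N\to\infty}\|X_N\|^2
\end{equation}
exists. In that case $X_N\tod\mathcal N(0,\gamma)$, where $\mathcal N(0,0)$ is the unit mass at $0$.
\end{thm}

Condition $\mathbf D_2$ is also necessary for this conclusion.

\begin{thm}[{cf.\ \cite[Theorem 3.2]{abt}}]\label{sharp}
Suppose that (\ref{had}) holds and $\mathbf D_2$ fails. Then there are a real trigonometric polynomial $f$ of mean zero and a permutation $\sigma$ such that (\ref{gamma}) holds with $\gamma=\|f\|^2$, but a subsequence of $(X_N)$ converges in distribution to a non-Gaussian law.
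\end{thm}

The corresponding statement in \cite{abt} does not mention subsequences, although the computation given there identifies the limit along the endpoints of rapidly growing blocks. We claim only the subsequential form, which is what the optimality of $\mathbf D_2$ requires.

Under $\mathbf D_2^*$ the limit no longer depends on the permutation.

\begin{thm}[{cf.\ \cite[Theorem 3.3]{abt}}]\label{strong}
If $\mathbf D_2^*$ holds in addition to the hypotheses of Theorem \ref{main}, then $X_N\tod\mathcal N(0,\|f\|^2)$ for every permutation $\sigma$.
\end{thm}

For one given $\sigma$, our proof of Theorem \ref{main} uses only that, for all nonzero $a,b$,
\begin{equation}\label{little}
\max_{c\ne0}\ \#\{1\le k,l\le N:\ an_{\sigma(k)}+bn_{\sigma(l)}=c\}=o(N).
\end{equation}
Taking $\sigma$ to be the identity, we therefore also recover the sufficiency part of the criterion in \cite{ab}.

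\section{Proofs}

We begin with the standard reduction to trigonometric polynomials; compare \cite[Lemma 2.1]{ab}.

\begin{lmm}\label{approx}
Assume (\ref{had}), (\ref{fcond}) and (\ref{reg}). Then $\sup_N\|X_N\|<\infty$, and for every $\ve>0$ there is a real trigonometric polynomial $p$ of mean zero such that
$$
\|S_Nf-S_Np\|\le\ve\sqrt N\qquad(N\ge1).
$$
\end{lmm}

\noindent\emph{Proof.}
Choose an integer $h$ with $q^h\ge2$. If $|k-l|\ge h$, then $f_m(n_kx)$ and $f_m(n_lx)$ have no frequency in common. So each term of $S_Nf_m$ is orthogonal to all but at most $2h$ terms, and $\|S_Nf_m\|^2\le2hN\|f_m\|^2$. Summing over $m$ bounds $\|X_N\|$, and for $p=f_0+\dots+f_M$ it gives
$$
\|S_Nf-S_Np\|\le\sqrt{2hN}\sum_{m>M}\|f_m\|.
$$
It remains to take $M$ large. \qquad$\square$

\medskip
Theorem \ref{strong} follows from Theorem \ref{main} and this lemma. Indeed, under $\mathbf D_2^*$ the functions $p(n_kx)$ and $p(n_lx)$ are orthogonal for all but finitely many pairs $k\ne l$, so $N^{-1/2}\|S_Np\|\to\|p\|$. The case $N=1$ of the lemma gives $\|f-p\|\le\ve$. Hence $\limsup_N\big|\|X_N\|-\|f\|\big|\le2\ve$ for every $\ve>0$, and $\gamma=\|f\|^2$.

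\subsection{Proof of Theorem \ref{main}}\label{mainproof}

Fix a real trigonometric polynomial $p$ of mean zero and degree at most $d$. Then
$$
S_Np(x)=\sum_{u\in\Lambda}c_ue(ux),\qquad
\Lambda=\{jn_{\sigma(k)}:\ 1\le|j|\le d,\ 1\le k\le N\},
$$
where $c_{-u}=\overline{c_u}$ and $|c_u|\le\sum_j|\hat p(j)|$. Put
$$
L=\max_{c\ne0}\ \#\{(u,v)\in\Lambda^2:\ u+v=c\}.
$$
We always have $L\le\#\Lambda\le2dN$. Condition $\mathbf D_2$ gives $L=O(1)$, and (\ref{little}) gives $L=o(N)$.

Fix $r\ge1$; from now on implied constants depend only on $p,d,q,r$. By orthogonality, $\E(S_Np)^r$ is the sum of $c_{u_1}\cdots c_{u_r}$ over the solutions of
\begin{equation}\label{zero}
u_1+\dots+u_r=0,\qquad\bu=(u_1,\dots,u_r)\in\Lambda^r.
\end{equation}
Let $\mu_r$ be the number of partitions of $\{1,\dots,r\}$ into pairs. It equals $0$ for odd $r$ and $(2m)!/(2^mm!)$ for $r=2m$, so it is the $r$-th moment of $\mathcal N(0,1)$. Let $\nu(\bu)$ be the number of these partitions in which $u_i+u_j=0$ for every pair $\{i,j\}$. For a fixed partition, the sum of $c_{u_1}\cdots c_{u_r}$ over all $\bu$ with this property is $(\sum_u|c_u|^2)^{r/2}=\|S_Np\|^r$. Therefore
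\begin{equation}\label{identity}
\E(S_Np)^r-\mu_r\|S_Np\|^r=\sum_{u_1+\dots+u_r=0}\big(1-\nu(\bu)\big)\,c_{u_1}\cdots c_{u_r}.
\end{equation}
The terms on the right are bounded, so it suffices to count those with $\nu(\bu)\ne1$.

\begin{lmm}\label{count}
Under (\ref{had}), the equation (\ref{zero}) has $O(N^{(r-2)/2})$ solutions with $\nu(\bu)\ge2$, and $O(N^{(r-1)/2}+LN^{(r-2)/2})$ solutions with $\nu(\bu)=0$.
\end{lmm}

\noindent\emph{Proof.}
If $\nu(\bu)\ge2$, the $|u_i|$ take at most $r/2-1$ distinct values. This gives the first bound.

If $\nu(\bu)=0$, delete pairs of opposite entries from $\bu$ as long as possible, and arrange the remaining $s\ge3$ entries by size. They satisfy
$$
v_1+\dots+v_s=0,\qquad|v_1|\ge\dots\ge|v_s|,\qquad v_{s-1}+v_s\ne0.
$$
For given $s$ there are $O(N^{(r-s)/2})$ choices for the deleted pairs and for the positions of all entries.

We choose the $v_i$ two at a time. Suppose that $v_1,\dots,v_{i-1}$ are known. Choose $v_{i+1}$ first, in at most $2dN$ ways, and put $w=|v_{i+1}|$. Then
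$$
|v_i|\ge w,\qquad|v_1+\dots+v_i|=|v_{i+1}+\dots+v_s|\le rw.
$$
The second relation confines $v_i$ to a known interval of length $2rw$. By (\ref{had}), for each fixed $j$ the numbers $jn_k$ of modulus at least $w$ are at least $(q-1)w$ apart. So $v_i$ has at most $2d(1+2r/(q-1))$ possible values, and the pair $(v_i,v_{i+1})$ has $O(N)$.

Do this for $i=1,3,5,\dots$ until one or two entries are left. If one is left, it is determined by the others, and there are $O(N^{(s-1)/2})$ choices in all. If two are left, their sum is determined and nonzero, and there are $O(LN^{(s-2)/2})$ choices in all. Multiplying by $N^{(r-s)/2}$ and summing over $s\le r$ proves the second bound. \qquad$\square$

\medskip
For $Y_N=N^{-1/2}S_Np$, the lemma and (\ref{identity}) yield
\begin{equation}\label{moments}
\E Y_N^r=\mu_r\|Y_N\|^r+O\big(N^{-1/2}+L/N\big).
\end{equation}

\noindent\emph{Proof of Theorem \ref{main}.}
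Given $\ve>0$, take $p$ from Lemma \ref{approx}. Then $\|X_N-Y_N\|\le\ve$ and $B=\sup_N\|Y_N\|<\infty$. Since $L=o(N)$, the error in (\ref{moments}) tends to $0$ for each $r$. Apply Taylor's inequality
$$
\Big|e^{ity}-\sum_{r=0}^{2m-1}\frac{(ity)^r}{r!}\Big|\le\frac{(ty)^{2m}}{(2m)!}
$$
to $Y_N$ and to a centered Gaussian variable of the same variance. For every $m\ge1$ this gives
$$
\limsup_{N\to\infty}\big|\E e^{itY_N}-e^{-t^2\|Y_N\|^2/2}\big|
\le\frac{2\mu_{2m}(Bt)^{2m}}{(2m)!}=\frac{2(B^2t^2/2)^m}{m!},
$$
so the left side is $0$. The functions $y\mapsto e^{ity}$ and $y\mapsto e^{-t^2y^2/2}$ have Lipschitz constant at most $|t|$. Replacing $Y_N$ by $X_N$ therefore changes the difference on the left by at most $2|t|\ve$. As $\ve$ is arbitrary, (\ref{cf}) follows.

If the limit (\ref{gamma}) exists, then (\ref{cf}) gives $\E e^{itX_N}\to e^{-\gamma t^2/2}$ for all $t$, and $X_N\tod\mathcal N(0,\gamma)$ by the continuity theorem. Conversely, if $X_N$ converges in distribution, then $\E e^{iX_N}$ converges, and by (\ref{cf}) so does $e^{-\|X_N\|^2/2}$. Since $\|X_N\|$ is bounded, the limit (\ref{gamma}) exists. \qquad$\square$

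\medskip
Theorem \ref{trig} is the case $f=p=\cos2\pi x$, $d=1$ of this argument. If $\pm n_k\pm n_l=c\ne0$ with $k\ge l$, then $(1-1/q)n_k\le|c|\le2n_k$. This leaves $O(1)$ values of $k$, and $k$ and the signs determine $l$. Thus $L=O(1)$ without any further hypothesis, while $\|X_N\|^2=1/2$.

\subsection{Proof of Theorem \ref{sharp}}

As in \cite{abt}, we let $\sigma$ run through long stretches of solutions of (\ref{dio}); the other indices are inserted sparsely, as in \cite{weak}. The failure of the CLT can then be read off from (\ref{identity}) with $r=4$.

Choose nonzero $a,b$ such that the number of solutions of (\ref{dio}) is not bounded over $c\ne0$. Let $J$ be the set $\{\pm a,\pm b\}$, and put
$$
f(x)=\sum_{j\in J}e(jx).
$$
Call two indices $k,l$ \emph{linked} if $n_l/n_k\in\{1,|a/b|,|b/a|\}$. If they are not linked, then $f(n_kx)$ and $f(n_lx)$ have no frequency in common.

For fixed $c\ne0$, a solution $(k,l)$ of (\ref{dio}) is determined by any one of $k$, $l$ and $n_l/n_k$. Hence at most three solutions consist of linked indices, and any given index is linked to a member of at most six solutions. Suppose that $P$ indices are given, and take $c\ne0$ with more than $3+6(P+2M)$ solutions. We can then pick $M$ solutions, one after another, whose $2M$ indices are linked neither to each other nor to the given ones.

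We list the values of $\sigma$ in stages. If $P$ indices have been listed, we append the $2M$ indices of $M=P+1$ solutions picked in this way, and then the least index not yet listed. This defines a permutation. Each stage at least triples the length of the list, so all but $O(\log N)$ terms of $S_Nf$ are mutually orthogonal. Thus $\|S_Nf\|=\sqrt N\|f\|+O(\log N)$, and (\ref{gamma}) holds with $\gamma=\|f\|^2$.

Now let $N=3M$ be the length of the list at the end of a stage, and use the notation of Section \ref{mainproof} with $p=f$. All $c_u$ are nonnegative. Two different solutions $(k,l)$, $(k',l')$ from this stage give a solution
$$
\bu=(an_k,\ bn_l,\ -an_{k'},\ -bn_{l'})
$$
of (\ref{zero}) with $\nu(\bu)=0$ and $c_{u_1}\cdots c_{u_4}\ge1$. The negative terms in (\ref{identity}) have $\nu(\bu)\ge2$, and by Lemma \ref{count} they contribute $O(N)$. Hence
$$
\E(S_Nf)^4-3\|S_Nf\|^4\ge M(M-1)-O(N),
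$$
and along these $N$ we have $\liminf\E X_N^4\ge3\gamma^2+1/9$.

Since $L\le2dN$, relation (\ref{moments}) shows that $\E X_N^6$ is bounded. Along a further subsequence, therefore, $X_N$ converges in distribution together with its first four moments. The limit has mean $0$, variance $\gamma$ and fourth moment greater than $3\gamma^2$, so it is not Gaussian. \qquad$\square$

\subsection{Square integrability is not enough}\label{example}

We finally justify the remark after (\ref{fcond}); this is not used in the proofs above. Stationary orthonormal sequences violating the CLT are well known (see Herrndorf \cite{he}), and we construct one of the form $f(2^kx)$.

The sequence $n_k=2^k$ satisfies $\mathbf D_2$. Indeed, for $c\ne0$ each value of $k-l$ gives at most one solution of (\ref{dio}). If $2^{|k-l|}>2\max(|a|,|b|)$, then the term with the larger index has modulus between $2|c|/3$ and $2|c|$, which leaves at most four such solutions.

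Let $Ug(x)=g(2x)$. For $j\ge0$ let $I_j=[2^{-j-2},2^{-j-1})$, and let $h_j$ be the periodic extension of $2^{(j+1)/2}(\mathbf 1_{I_j}-\mathbf 1_{I_j+1/2})$. The $h_j$ are orthonormal and have only odd frequencies, so the whole system $(U^ih_j)_{i,j\ge0}$ is orthonormal. Put
$$
Q_j(z)=\frac{1-z}2\Big(\frac{1+z}2\Big)^j,\qquad f=\sum_{j\ge0}Q_j(U)h_j.
$$
For $0<t<1$ we have $\sum_j|Q_j(e(t))|^2=\sum_j\sin^2\pi t\,\cos^{2j}\pi t=1$. Hence the series for $f$ converges in $L^2$, $f$ satisfies (\ref{fcond}), and
$$
\E(f\cdot U^kf)=\sum_{j\ge0}\int_0^1e(kt)\,|Q_j(e(t))|^2\,dt=\int_0^1e(kt)\,dt\qquad(k\ge0).
$$
So the functions $f(2^kx)$ are orthonormal, and (\ref{gamma}) holds with $\gamma=1$ when $\sigma$ is the identity.

On the other hand, $g_j=2^{-j-1}(1+U)^jh_j$ vanishes on $[0,1]$ outside a set of measure at most $(j+1)2^{-j-1}$. By the Borel--Cantelli lemma, $g=\sum_jg_j$ is almost everywhere a finite sum, and $f=g-Ug$ almost everywhere. Thus $S_Nf=Ug-U^{N+1}g$, where both terms have the distribution of $g$. It follows that $X_N\to0$ in probability, although $\gamma=1$.

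\end{document}
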